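\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On $L^2_\R$-best rational approximants to Markov functions of Szeg\H{o} class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C05, 41A20, 41A21}
\keywords{$L^2$-best rational approximation, strong asymptotics, Parreau--Widom sets, uniqueness}

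\begin{abstract}
Let $f$ be the Cauchy transform of a positive measure whose essential support is a Parreau--Widom subset of $(-1,1)$, for instance a finite union of intervals. Under the Szeg\H{o} and Blaschke conditions alone, we find strong asymptotics of the error at the critical points of $L^2_\R$ rational approximation to $f$ on the unit circle. The formula contains a divisor that asymptotically solves an explicit equation. On homogeneous sets we obtain the asymptotics of the least error. On several intervals we match critical points with the solutions of the equation whenever these are non-degenerate. Uniqueness holds if the pseudo-hyperbolic diameter of the support is at most $2\sqrt2/3$, and this constant is sharp.
\end{abstract}

\maketitle

\section{$L^2_\R$-best Rational Approximants}

\subsection{Rational Approximation Problem}
We write $\D$ and $\T$ for the unit disk and circle, and $\|\cdot\|_2$ for the $L^2$-norm with respect to normalized arclength on $\T$. Let $\bar H^2_\R$ consist of the series $\sum_{k\geq1}c_kz^{-k}$ with real square-summable coefficients. Let $\mathcal R_n$ consist of the real fractions $p/q$ in which $\deg p<n$ and $q$ is monic of degree $n$ with all its zeroes in $\D$. A \emph{best approximant} of order $n$ to $f\in\bar H^2_\R$ minimizes $\|f-r\|_2$ over $r\in\mathcal R_n$. More generally, $p/q$ is a \emph{critical point} if $\|f-p/q\|_2^2$ is stationary with respect to the coefficients of $p$ and $q$. It is \emph{irreducible} if $p$ and $q$ are coprime.

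Put $\tilde q(z):=z^nq(1/z)$. A fraction in lowest terms is critical exactly when $(q/\tilde q)^2(f-p/q)\in\bar H^2_\R$. If $f$ is not rational, best approximants exist and are irreducible critical points. For these facts see \cite{Lev69}, \cite{BY} and \cite[Section~1]{Y22}.

\subsection{Markov Functions and Multipoint Pad\'e Approximants}
For a measure $\nu$ with compact support in $(-1,1)$ set
\[
\hat\nu(z):=\int\frac{\dd\nu(t)}{z-t},\qquad \check\nu(z):=\int\frac{\dd\nu(t)}{1-tz}.
\]
Throughout, $f=\hat\mu$, where $\mu$ is a finite positive measure with infinite compact support in $(-1,1)$. We denote the convex hull of $\supp\mu$ by $I$, and put $I^{-1}:=\{1/t:t\in I\}$ and $E_n(\mu):=\min_{r\in\mathcal R_n}\|f-r\|_2$. Let
\begin{equation}\label{vn}
v(z)=\prod_{j=1}^n(1-s_jz),\qquad s_j\in I,
\end{equation}
let $q$ be an $n$-th orthogonal polynomial for $\mu/v^2$, and put $P:=q/v$, $\nu:=P^2\mu$. The multipoint Pad\'e approximant $R$ to $f$ with double nodes at the points $1/s_j$ satisfies
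\begin{equation}\label{pade}
f-R=\hat\nu/P^2,\qquad \hat\nu/P=\widehat{P\mu}.
\end{equation}
Its poles are the $n$ zeroes of $q$, which are simple and interior to $I$, and its residues are positive, see \cite[Section~6.1]{StT92}. Irreducible critical points are the approximants for which $v=\tilde q$, that is,
\begin{equation}\label{ortho}
\int t^mq(t)\frac{\dd\mu(t)}{\tilde q^2(t)}=0,\qquad m\in\{0,\ldots,n-1\}.
\end{equation}
For such a point $r$, with $B:=q/\tilde q$ and $\nu:=B^2\mu$, we have
\begin{equation}\label{error}
f-r=\hat\nu/B^2,\qquad \|f-r\|_2=\|\hat\nu\|_2 .
\end{equation}
Reducible critical points would require additional zeroes of the error outside $\overline\D$ \cite[Proposition~2]{BY}, which \eqref{error} excludes. We therefore drop the word ``irreducible''.

\section{Markov Functions on One and Several Intervals}

\subsection{Strong Asymptotics}
Baratchart, Stahl, and Wielonsky \cite[Theorem~8]{BStW01} found the strong asymptotics of $f-r_n$, for critical points $r_n$, when $\mu$ is a Szeg\H{o} measure on one interval. Yattselev \cite[Theorem~4.1]{Y22} treated several intervals under much stronger assumptions. There $\mu$ is absolutely continuous, and its density with respect to the equilibrium measure is positive with logarithm in a fractional Sobolev class, hence H\"older continuous with exponent above $1/2$. His formula also contains a divisor that is computed from the unknown poles of $r_n$. He raised the question whether this divisor can instead be selected by requiring that the formula have no jumps across the gaps.

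\subsection{Uniqueness}
Baratchart and Wielonsky \cite[Theorem~3]{BW93} showed that the critical point of each order is unique if $\supp\mu\subset[a,b]$ and $b-a\leq\sqrt2(1-\max\{a^2,b^2\})$. For $a=-b$ this means $b\leq(\sqrt6-\sqrt2)/2\approx0.52$. For Szeg\H{o} measures on one interval, uniqueness holds for all large orders \cite{BStW01b}. It can fail for infinitely many orders for rough measures, and for any finite number of odd orders for Szeg\H{o} measures \cite{BStW99}.

\subsection{Present Results}
Our main result is Theorem~\ref{thm:main}. It gives strong asymptotics under the Szeg\H{o} and Blaschke conditions alone, allowing a singular part, infinitely many point masses, and infinitely many gaps. Neither condition can be dropped (Corollary~\ref{cor:szego}). The theorem also shows that the divisor satisfies the no-jump equation up to $o(1)$. The remaining results decide how far this equation determines the divisor.
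\begin{itemize}
\item On homogeneous sets, best approximants select the solutions that minimize an explicit function. This gives the asymptotics of $E_n(\mu)$ (Theorem~\ref{thm:best}).
\item On several intervals, critical points correspond one-to-one to the solutions, away from a closed null set of right-hand sides (Theorem~\ref{thm:count}).
\item If the support lies in $[-1/\sqrt2,1/\sqrt2]$, or in a M\"obius image of this interval, the critical point of every order is unique (Theorem~\ref{thm:unique}). On homogeneous sets the solution is then unique too (Theorem~\ref{thm:select}). Both statements fail in every larger symmetric interval.
\end{itemize}
We do not count critical points at the exceptional right-hand sides. On non-homogeneous sets we do not determine which solutions occur.

\section{Critical Points of a Fixed Order}

\subsection{Extremal Blaschke Products}
For $\x,\y\in(-1,1)^n$ put $q_\x(z):=\prod_j(z-x_j)$, $B_\x:=q_\x/\tilde q_\x$, $\nu_\x:=B_\x^2\mu$, and
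\[
J(\x):=\|\hat\nu_\x\|_2^2=\iint\frac{\dd\nu_\x(s)\dd\nu_\x(t)}{1-st},\qquad
F_j(\x,\y):=\int\frac{q_\y^2(t)}{t-y_j}\frac{\dd\mu(t)}{\tilde q_\x^2(t)}.
\]
Extremal formulae like the next one go back to \cite{An94,BPS01}. We include a proof because we need \eqref{grad}.

\begin{proposition}\label{prop:min}
It holds that $E_n^2(\mu)=\min J$, and the poles of any best approximant form a minimizer. In particular, $E_n(\mu)\leq E_n(\mu_*)$ when $\mu\leq\mu_*$.
\end{proposition}
\begin{proof}
The logarithmic derivative of $B_\x(s)B_\x(t)$ with respect to $x=x_j$ is
\[
\frac s{1-xs}-\frac1{s-x}+\frac t{1-xt}-\frac1{t-x}=-\frac{1-st}{(s-x)(1-xt)}-\frac{1-st}{(t-x)(1-xs)}.
\]
Hence
\begin{equation}\label{grad}
\partial_{x_j}J(\x)=-4\check\nu_\x(x_j)F_j(\x,\x).
\end{equation}
This is positive for $x_j\geq\max I$ and negative for $x_j\leq\min I$. So $J$ has a minimizer $\x$ interior to $I^n$, and $F_j(\x,\x)=0$ for all $j$.

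The $x_j$ are distinct. Indeed, let $\beta(t)=(t-x)/(1-xt)$. Splitting a double zero $x$ into $x\pm\delta$ turns $\beta^2$ into $\beta^2-\delta^2(1-t^2\beta^2)(1-xt)^{-2}+\mathcal O(\delta^4)$, which decreases $J$. Thus $q_\x$ satisfies \eqref{ortho}, and $E_n^2(\mu)\leq\min J$ by \eqref{error}. Applying \eqref{error} to a best approximant gives the opposite inequality.
\end{proof}

\subsection{Fixed Point Map}
Let $\Phi(\x)$ be the ordered zeroes of the $n$-th orthogonal polynomial for $\mu/\tilde q_\x^2$. This smooth map sends the simplex $\{\x\in I^n:x_1\leq\cdots\leq x_n\}$ into its interior. By \eqref{ortho}, its fixed points correspond to the critical points. The link between its Jacobi matrix and local minimality is known in model reduction \cite{FBG12}. Deducing uniqueness from an index count is the method of \cite{BW93}.

At a fixed point $\x$ let $\nu:=\nu_\x$ and $\gamma_j^{-1}:=\int\big(B_\x(t)/(t-x_j)\big)^2\dd\mu(t)$. Denote the spectral radius of $\Phi'(\x)$ by $\varrho(\x)$.

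\begin{proposition}\label{prop:jac}
At a fixed point,
\begin{equation}\label{radius}
\varrho(\x)=2\sup_u\sum_{j=1}^n\gamma_j\check\nu(x_j)u^2(x_j),
\end{equation}
where $u$ runs over real polynomials with $\|u\|_2=1$. For a best approximant, $\varrho(\x)\leq1$. If $\varrho(\x)<1$ at every fixed point, then there is exactly one fixed point.
\end{proposition}
\begin{proof}
The point $\y=\Phi(\x)$ solves $F_j(\x,\y)=0$. Orthogonality and the identity
\[
\frac{t}{(t-y)(1-xt)}=\frac1{1-xy}\left(\frac y{t-y}+\frac1{1-xt}\right)
\]
show that, at a fixed point, $\partial_{y_k}F_j=-\delta_{jk}/\gamma_j$ and $\partial_{x_k}F_j=2\check\nu(x_k)/(1-x_jx_k)$. Therefore
\[
\Phi'(\x)=\left[\frac{2\gamma_j\check\nu(x_k)}{1-x_jx_k}\right]_{j,k=1}^n .
\]
This matrix is diagonally similar to twice the Gram matrix in $L^2(\T)$ of the kernels $(\gamma_j\check\nu(x_j))^{1/2}/(1-x_jz)$. So its eigenvalues are positive and \eqref{radius} holds.

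By \eqref{grad}, the Hessian of $J$ is $4\operatorname{diag}(\check\nu(x_j)/\gamma_j)(\Id-\Phi'(\x))$. It is non-negative at a minimizer, which gives the second claim. Finally, $\Phi$ is homotopic to a constant map through maps into the interior of the simplex. Hence $\Id-\Phi$ has Brouwer degree one, and each fixed point with $\varrho(\x)<1$ contributes $+1$.
\end{proof}

\subsection{Bound for the Spectral Radius}
If a compact set $K\subset(-1,1)$ has convex hull $[a,b]$, let $\mathsf d(K):=(b-a)/(1-ab)$ be its pseudo-hyperbolic diameter. Note that $\mathsf d([-1/\sqrt2,1/\sqrt2])=2\sqrt2/3$.

Given a positive measure $\nu$, define $s$ by $\int(t-s)(1-t^2)^{-1}\dd\nu(t)=0$. Let $\tau$ be the probability measure proportional to $(1-st)(1-t^2)^{-1}\dd\nu(t)$, and put
\[
\mathsf v(\nu):=\int y^2(t)\dd\tau(t),\qquad y(t):=\frac{t-s}{1-st}.
\]
This quantity is unchanged by scaling $\nu$, and it is weak$^*$ continuous on non-zero positive measures on $I$.

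\begin{proposition}\label{prop:var}
At each fixed point, $\varrho(\x)\leq2\mathsf v(\nu_\x)$. Moreover, $\mathsf v(\nu)<1/2$ whenever $\supp\nu$ is infinite and $\mathsf d(\supp\nu)\leq2\sqrt2/3$.
\end{proposition}
\begin{proof}
Let $[a',b']$ be the convex hull of $y(\supp\nu)$ and $\kappa:=-a'b'$. Since $\int y\,\dd\tau=0$ and $\int(y-a')(b'-y)\dd\tau>0$, we have $\mathsf v(\nu)<\kappa$. Also $\mathsf d(\supp\nu)=(b'-a')/(1+\kappa)\geq2\sqrt\kappa/(1+\kappa)$. This proves the second claim.

For the first, scale $\nu=\nu_\x$ so that $\dd\tau=(1-st)(1-t^2)^{-1}\dd\nu$. This does not affect $\gamma_j\check\nu(x_j)$. Write $\mathsf v=\mathsf v(\nu)$ and $\Theta(z):=(z-s)\hat\nu(z)$. Then
\[
\Theta(\pm1)=1,\qquad \Theta(1/s)=\int(1-y^2)\dd\tau=1-\mathsf v .
\]
There is a positive measure $\sigma$ on $I$ such that $1/\hat\nu+\hat\sigma$ is a linear polynomial. As $\int(t-x_j)^{-1}\dd\nu=0$, letting $z\to x_j$ vertically gives
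\[
\sigma(\{x_j\})=\left(\int(t-x_j)^{-2}\dd\nu\right)^{-1}\geq\gamma_j .
\]
The values $\Theta(\pm1)=1$ determine the linear polynomial, and we obtain
\[
\frac1{\Theta(z)}=1+\int\frac{z^2-1}{(z-t)(z-s)}\frac{\dd\sigma(t)}{1-t^2}.
\]
For $z\in\T\setminus\{\pm1\}$, the reciprocal of the first fraction under the integral has real part $(1-st)/2$. So this fraction lies on the circle whose center and radius both equal $1/(1-st)$, which is also its value at $z=1/s$. Hence
\[
|1/\Theta-1-m|\leq m\quad\text{on }\T,\qquad m:=\frac1{\Theta(1/s)}-1=\frac{\mathsf v}{1-\mathsf v}.
\]
Equivalently, $|(1+\mathsf v)\Theta-1|\leq\mathsf v$ on $\T$. Now $\check\nu>0$ on $I$, $|\check\nu|=|\hat\nu|$ on $\T$, and $\Theta/\hat\nu$ is a polynomial. Thus, for a real polynomial $u$,
\[
\sum_j\gamma_j\check\nu(x_j)u^2(x_j)\leq\int u^2\check\nu\,\dd\sigma=\frac1{2\pi\ic}\oint_\T u^2\frac{\check\nu}{\hat\nu}\big((1+\mathsf v)\Theta-1\big)\dd z\leq\mathsf v\|u\|_2^2 .\qedhere
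\]
\end{proof}

\subsection{Uniqueness Theorem}

\begin{theorem}\label{thm:unique}
\textup{(i)} If $\mathsf d(\supp\mu)\leq2\sqrt2/3$, then $f$ has exactly one critical point of each order.

\textup{(ii)} Let $\mu$ be even and supported in $\{|t|\geq c\}$, where $c>1/\sqrt2$. Then for every odd $n$ there are at least two best approximants, as well as a critical point with $\varrho(\x)\geq2c^2>1$.
\end{theorem}
\begin{proof}
Part (i) follows from Propositions~\ref{prop:jac} and~\ref{prop:var}. In (ii), take $u\equiv1$ in \eqref{radius}. A critical point with a pole at the origin then has
\[
\varrho(\x)\geq2\int\dd\nu\Big/\int t^{-2}\dd\nu\geq2c^2 .
\]
Such a point exists for odd $n$, because $\Phi$ preserves the convex set of symmetric configurations. It cannot be a best approximant. So the poles of a best approximant $r(z)$ are not symmetric, and $-r(-z)$ is a different best approximant.
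\end{proof}

\section{Pad\'e Approximation on Parreau--Widom Sets}

\subsection{Measures of Orthogonality}
Let $\Delta\subset(-1,1)$ be a compact set with convex hull $[a,b]$ and gaps $(\alpha_i,\beta_i)$, $i\in\mathcal I$. Assume that $\Omega:=\overline\C\setminus\Delta$ is regular for the Dirichlet problem. Let $g(z,x)$ be its Green's function, extended by zero to $\Delta$, let $\omega_z$ be its harmonic measure, and put $H[u](z):=\int u\,\dd\omega_z$. Then
\begin{equation}\label{PJ}
\log|z-x|=H\big[\log|\cdot-x|\big](z)+g(z,\infty)-g(z,x),\qquad x\in\C .
\end{equation}
From now on $\Delta$ is a \emph{Parreau--Widom set}, which means in addition that
\begin{equation}\label{PW}
\sum_{i\in\mathcal I}\max_{x\in[\alpha_i,\beta_i]}g(x,\infty)<\infty .
\end{equation}
Examples are the \emph{homogeneous} sets, for which $|\Delta\cap(x-\delta,x+\delta)|/\delta$ is bounded below uniformly in $x\in\Delta$ and $\delta\in(0,1)$, see \cite{SY97}. These include finite unions of intervals and some Cantor sets.

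Let $\mu'$ be the Lebesgue density of the absolutely continuous part of $\mu$. We write $\mu\in\Sz(\Delta)$ if $\supp\mu$ consists of $\Delta$ and a possibly empty set of points $t_k\notin\Delta$, and the Szeg\H{o} and Blaschke conditions hold:
\begin{equation}\label{SzB}
\int\log\mu'\,\dd\omega_\infty>-\infty,\qquad\sum_kg(t_k,\infty)<\infty .
\end{equation}
Nothing is assumed about the singular part of $\mu$ on $\Delta$.

\subsection{Divisors}
A \emph{divisor} is a collection $\cD=\{(y_i,\epsilon_i)\}_{i\in\mathcal I}$ with $y_i\in[\alpha_i,\beta_i]$ and $\epsilon_i=\pm1$, where the two signs are identified when $y_i$ is an endpoint. The divisors form a product of circles $\mathfrak D$, which is compact and metrizable. Put
\begin{equation}\label{W}
W_\cD(z):=\frac1{\sqrt{(z-a)(z-b)}}\prod_{i\in\mathcal I}\frac{z-y_i}{\sqrt{(z-\alpha_i)(z-\beta_i)}},\qquad zW_\cD(z)\to1\ \text{ at }\infty .
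\end{equation}
Then $W_\cD=\hat\nu_\cD$ for a probability measure $\nu_\cD$ on $\Delta$ that depends continuously on $\cD$. Let the subscript $+$ denote boundary values from the upper half-plane $\C_+$. By the exponential representation of Herglotz functions, the $\nu_\cD$ are exactly the probability measures $\nu$ on $\Delta$ with $\arg\hat\nu_+=-\pi/2$ almost everywhere on $\Delta$, see \cite[Section~3]{VY14}.

\subsection{Boundary Values}
The first part of the next proposition is known, cf.\ \cite{Ch12}.

\begin{proposition}\label{prop:weak}
\textup{(i)} The measures $\omega_\infty$ and $\dd x$ are mutually absolutely continuous on $\Delta$, and $\int\omega_\infty'\log^+\omega_\infty'\,\dd x<\infty$.

\textup{(ii)} Let positive measures $\nu_n$ on $I$ converge weak$^*$ to $\nu\neq0$, and let $\zeta\in\C_+\cup\{0\}$. Then the functions $\log(\zeta-\hat\nu_{n+})$ are uniformly integrable and converge to $\log(\zeta-\hat\nu_+)$ weakly in $L^1(\omega_\infty)$.
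\end{proposition}
\begin{proof}
(i) Let $\Delta_N$ be obtained by filling all but the first $N$ gaps. Its equilibrium measure is $|W_{N+}|\dd x/\pi$, where $W_N$ is of the form \eqref{W} and vanishes at the critical points of the Green's function of $\Delta_N$. By \eqref{PJ} for $\Delta_N$, the integral of $\log|W_{N+}|$ against this measure is the sum of the critical values minus $\log\operatorname{cap}\Delta_N$. By \eqref{PW}, this is bounded above in $N$.

These measures converge weak$^*$ to $\omega_\infty$. Lower semicontinuity of entropy gives absolute continuity and the integral bound. Also $\arg\hat\omega_{\infty+}=-\pi/2$ on $\Delta$, so $\pi\omega_\infty'=|\hat\omega_{\infty+}|>0$ almost everywhere there.

(ii) The functions $F_n:=\zeta-\hat\nu_n$ map $\C_+$ into itself and converge there. Kolmogorov's inequality gives
\[
\int_\R|F_{n+}|^{\pm1/2}\frac{\dd x}{\pi(1+x^2)}\leq\sqrt2\,|F_n(\ic)|^{\pm1/2}.
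\]
So $u_n:=\log F_{n+}$ satisfies $\int_Ie^{|u_n|/2}\dd x\leq C$. As $\log F_n$ is the Poisson integral of $u_n$, the $u_n$ converge weakly in $L^2(I,\dd x)$ to the stated limit. The inequality
\[
|u_n|\omega_\infty'\leq4\omega_\infty'\log^+\omega_\infty'+|u_n|e^{|u_n|/4}
\]
gives uniform integrability with respect to $\omega_\infty$. Weak convergence in $L^1(\omega_\infty)$ follows by testing on the sets where $\omega_\infty'$ is bounded.
\end{proof}

The last inequality also shows that $\log^+\mu'\in L^1(\omega_\infty)$.

\subsection{Jacobi Inversion Problem}
Let $u$ be harmonic in $\D\setminus\Delta$ except for isolated real logarithmic singularities with integer coefficients. The \emph{flux} of $u$ through a Jordan curve is $\frac1{2\pi}\oint\partial_{\boldsymbol n}u\,|\dd z|$, with the outer normal. Put $\Delta_j:=\Delta\cap(-1,\alpha_j]$. The \emph{character} $\chi(u)\in(\R/\Z)^{\mathcal I}$ has as its $j$-th entry the flux through a curve that surrounds $\Delta_j$ and no other part of $\Delta$. We write $\chi(F)$ for $\chi(\log|F|)$. It records the constant jumps of $\arg F$ across the gaps.

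For $\mu\in\Sz(\Delta)$ define
\begin{equation}\label{L}
L_\cD:=\frac12H\left[\log\frac{|W_{\cD+}|}{2\pi\mu'}\right]-\sum_kg(\cdot,t_k)-\sum_{\epsilon_i=1}g(\cdot,y_i).
\end{equation}
By Proposition~\ref{prop:weak} and \eqref{PW}, this function depends continuously on $\cD$, locally uniformly away from its singularities.

\begin{proposition}\label{prop:jip}
If $\Delta$ is homogeneous, then $\cD\mapsto\chi(L_\cD)$ is a homeomorphism of $\mathfrak D$ onto $(\R/\Z)^{\mathcal I}$. If $\Delta$ has finitely many gaps, this map is a diffeomorphism and $\cD\mapsto L_\cD|_\T\in C(\T)$ is smooth.
\end{proposition}
\begin{proof}
Let $\cD_0$ be the divisor with all $y_i=\alpha_i$. Then
\[
L_\cD(z)-L_{\cD_0}(z)=\frac12\sum_i\left(\log\left|\frac{z-y_i}{z-\alpha_i}\right|-\epsilon_ig(z,y_i)\right).
\]
This follows from \eqref{PJ} when finitely many $y_i$ differ from $\alpha_i$, and by continuity in general. The $j$-th entry of its character is
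\[
-\frac12\sum_i\epsilon_i\big(\omega_{y_i}(\Delta_j)-\omega_{\alpha_i}(\Delta_j)\big)\mod1,
\]
where $\omega_x$ is the unit mass at $x$ for $x\in\Delta$. Up to sign and translation this is the generalized Abel map. Sodin and Yuditskii \cite{SY97} proved that it is a homeomorphism for homogeneous $\Delta$.

Suppose there are $m<\infty$ gaps. Use the coordinates $\theta_i$ given by $2y_i=\alpha_i+\beta_i+(\beta_i-\alpha_i)\cos\theta_i$ and $\epsilon_i=\operatorname{sgn}\sin\theta_i$. Odd reflection at the endpoints shows that $\epsilon_ig(z,y_i)$ is smooth in $\theta_i$. The derivatives $\partial_y\omega_y(\Delta_j)$ form a basis of the polynomials of degree less than $m$, divided by the product of the square roots in \eqref{W}. So the Jacobian is a non-zero multiple of the Vandermonde determinant of the distinct points $y_i$.
\end{proof}

Homogeneity will be used only through this proposition.

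\subsection{Main Theorem}
For fixed weights, results of the next type are due to Widom \cite{Wid69} and, on homogeneous sets, to Peherstorfer and Yuditskii \cite{PY03}. Smooth varying weights on several intervals are covered by \cite[Theorem~3.1]{Y22}. Our proof is different. Its first step is a variant of the value distribution argument of Breimesser and Pearson \cite{BP00}, which underlies Remling's theorem \cite{Rem11}.

\begin{theorem}\label{thm:op}
Let $\mu\in\Sz(\Delta)$, let $v_n$ be as in \eqref{vn}, and let $\{\psi_n\}$ be a precompact sequence of real functions in $C(I)$. Put $Q_n:=\psi_n-\log|v_n|$, and let $p_n$ be the $n$-th orthonormal polynomial for $e^{2Q_n}\mu$. Every sequence of indices has a subsequence along which, for some $\cD\in\mathfrak D$,
\[
p_n^2e^{2Q_n}\mu\overset{*}{\to}\nu_\cD\qquad\text{and}\qquad \ell_n:=\log|p_n|-ng(\cdot,\infty)+H[Q_n]\to L_\cD .
\]
The second limit is locally uniform in $\Omega$ away from the singularities of $L_\cD$.
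\end{theorem}
\begin{proof}
Put $\mu_n:=e^{2\psi_n}\mu$, $P_n:=p_n/v_n$, and $\nu_n:=P_n^2\mu_n$. Passing to a subsequence, assume that $\psi_n\to\psi$ and that the probability measures $\nu_n$ converge to $\nu$. Let $\mu_*:=e^{2\psi}\mu$, and let $R_n=\hat\mu_n-\hat\nu_n/P_n^2$ be the approximant from \eqref{pade}.

The function $R_n$ is the Cauchy transform of a positive discrete measure on $I$. Its mass is at most that of $\mu_n$, because $\hat\mu_n-R_n\geq0$ far out on the positive axis. So the functions $\hat\mu_n-R_n$ form a normal family off $I$. They have $2n$ zeroes in $I^{-1}$, and therefore $R_n\to\hat\mu_*$ off $I$.

\emph{Step 1: boundary values.} Put $\zeta_n:=\overline{\hat\mu_{n+}}$ and $\zeta:=\overline{\hat\mu_{*+}}$. These lie in $\C_+$ almost everywhere on $\Delta$. We claim that
\begin{equation}\label{key}
\log(\zeta_n-R_n)\to\log(\zeta-\bar\zeta)=\log(2\pi\mu_*')+\ic\pi/2\quad\text{weakly in }L^1(\omega_\infty).
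\end{equation}
Since $R_n$ is real on $\Delta$, we have $\pi\mu_n'\leq|\zeta_n-R_n|\leq|\zeta_n|+|R_n|$. Thus the left-hand sides are uniformly integrable, by \eqref{SzB} and Proposition~\ref{prop:weak}.

The weak-type estimate for Cauchy transforms gives $\zeta_n\to\zeta$ in measure, and we may assume convergence almost everywhere. Fix $\delta\in(0,1/2)$. By Egorov's theorem, there are points $\zeta^l\in\C_+$ and finitely many disjoint sets $X_l$, covering $\Delta$ up to $\omega_\infty$-measure $\delta$, such that for large $n$
\[
|\zeta_n-\zeta^l|\leq\delta\operatorname{Im}\zeta^l\quad\text{and}\quad|\zeta-\zeta^l|\leq\delta\operatorname{Im}\zeta^l\quad\text{on }X_l .
\]
If $\operatorname{Im}w\leq0$, replacing $\zeta_n$ or $\zeta$ by $\zeta^l$ changes $\log(\,\cdot-w)$ on $X_l$ by at most $2\delta$. Proposition~\ref{prop:weak} gives $\log(\zeta^l-R_n)\to\log(\zeta^l-\bar\zeta)$ weakly. Letting $\delta\to0$ proves \eqref{key}.

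By \eqref{pade}, $\hat\nu_{n+}=P_n^2\,\overline{(\zeta_n-R_n)}$ almost everywhere on $\Delta$. Compare arguments and moduli, using \eqref{key} and Proposition~\ref{prop:weak} for the measures $\nu_n$. This yields
\begin{equation}\label{refl}
\arg\hat\nu_+=-\frac\pi2\ \text{ a.e. on }\Delta,\qquad
\log\big(p_n^2e^{2Q_n}\big)\to\log\frac{|\hat\nu_+|}{2\pi\mu'}\ \text{ weakly in }L^1(\omega_\infty).
\end{equation}

\emph{Step 2: convergence of $\ell_n$.} By \eqref{PJ},
\[
\ell_n=\frac12H\big[\log(p_n^2e^{2Q_n})\big]-\sum_{p_n(x)=0}g(\cdot,x).
\]
The first term converges locally uniformly by \eqref{refl}. By orthogonality, the closure of each bounded component $C$ of $\R\setminus\supp\mu$ contains at most one zero of $p_n$. The function $g(\cdot,\infty)$ is unimodal in each gap and monotone on either side of $[a,b]$. Hence $\sum_C\sup_Cg(\cdot,\infty)<\infty$ by \eqref{PW} and \eqref{SzB}.

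By regularity and Harnack's inequality, the zeroes near $\Delta$ therefore contribute uniformly little on compact subsets of $\Omega$. Along a subsequence, the zeroes in $\Omega$ converge to a locally finite multiset $Z$, and locally uniformly in $\Omega\setminus Z$
\[
\ell_n\to\frac12H\left[\log\frac{|\hat\nu_+|}{2\pi\mu'}\right]-\sum_{x\in Z}g(\cdot,x).
\]

\emph{Step 3: the divisor.} Formula \eqref{PJ} also gives
\[
\log|P_n|=\ell_n-H[\psi_n]+\sum_jg(\cdot,1/s_{n,j}),
\]
where $s_{n,j}$ are the points defining $v_n$. So $P_n\to\infty$ locally uniformly in $\Omega\setminus Z$. Integrating the second identity in \eqref{pade} over a small circle around $t_k$ shows that $P_n(t_k)\mu_n(\{t_k\})\to0$. Hence $\nu(\{t_k\})=0$ for each $k$, and $\nu$ is supported on $\Delta$. By \eqref{refl}, $\hat\nu$ is of the form \eqref{W} for some points $y_i$.

For real $t\notin\Delta$, let $m(t)$ be the multiplicity of $t$ in $Z$. Let $e(t)$ be $1$ if $t$ is one of the $t_k$, and $0$ otherwise. As $R_n\to\hat\mu_*$, we have $m(t)\geq e(t)$. By \eqref{pade}, $(z-t)^{e(t)}\hat\nu_n/P_n$ is holomorphic near $t$. Hurwitz's theorem then gives $m(t)\leq e(t)+\operatorname{ord}_t\hat\nu$. Thus $Z$ consists of all the $t_k$ together with some of the $y_i$. Setting $\epsilon_i=1$ for these $y_i$, and $\epsilon_i=-1$ for the others, finishes the proof.
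\end{proof}

\section{$\bar H^2_\R$-approximation on Parreau--Widom Sets}

Throughout this section $\mu\in\Sz(\Delta)$, except in Corollary~\ref{cor:szego}.

\subsection{Condenser Map}
Let $\omega$ be the equilibrium distribution on $\Delta$ of the condenser $(\Delta,\T)$. This is the probability measure for which
\[
\varphi(z):=\exp\left\{\int\log\frac{z-t}{1-tz}\dd\omega(t)\right\},\qquad\varphi(1)=1,
\]
has constant modulus $\rho<1$ on $\Delta$. The function $\varphi$ is holomorphic off $I\cup I^{-1}$ and unimodular on $\T$. Its character is $\vec\omega:=(\omega(\Delta_j))_{j\in\mathcal I}$. In $\overline\D$ put
\[
U:=\log|\varphi/\rho|,\qquad V(z):=-\int\log|1-tz|\dd\omega(t).
\]
Comparing boundary values on $\Delta$ gives
\begin{equation}\label{UV}
g(\cdot,\infty)-H[V]=\int\log|\cdot-t|\dd\omega(t)-\log\rho=U-V.
\end{equation}
The measure $\omega$ is the balayage onto $\Delta$ of its image under $t\mapsto1/t$. So it is comparable to $\omega_\infty$ by Harnack's inequality. By the maximum principle, $U$ is comparable to $g(\cdot,\infty)$ in $\D\setminus\Delta$.

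\subsection{Condenser Szeg\H{o} Functions}
Let $g_0$ be the Green's function of $\D\setminus\Delta$. Let $H_0[u]$ solve the Dirichlet problem there with data $u$ on $\Delta$ and $0$ on $\T$. Given a weight $\lambda$ with $\log\lambda\in L^1(\omega)$ and points $z_k\in I$ with $\sum U(z_k)<\infty$, set
\begin{equation}\label{GS}
G:=\exp\left\{\int\log\lambda\,\dd\omega+2\sum_kU(z_k)\right\},\quad
\log|S|:=\frac12H_0\left[\log\frac\lambda G\right]+\sum_kg_0(\cdot,z_k).
\end{equation}
By Green's formula, the fluxes of $H_0[u]$ and $g_0(\cdot,t)$ through $\T$ are $\int u\,\dd\omega/\log\rho$ and $U(t)/\log\rho$. Thus $\log|S|$ has zero flux through $\T$. After reflection across $\T$, it defines a holomorphic non-vanishing function $S$ off $I\cup I^{-1}$ with $S(1)=1$.

We write $G_\mu,S_\mu$ when $\lambda=\mu'$ and the points are the $t_k$. We write $G_\cD,S_\cD$ when $\lambda=\pi/|W_{\cD+}|$ and the points are the $y_i$ with $\epsilon_i=1$. Define
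\[
\cA(\cD):=\chi(S_\cD),\qquad\Lambda(\cD):=2G_\cD\|W_\cD\|_2,\qquad\xi_n:=n\vec\omega-\chi(S_\mu).
\]
The maps $\cA$ and $\Lambda$ depend only on $\Delta$. By Proposition~\ref{prop:weak} and \eqref{PW}, they are continuous on $\mathfrak D$, as are $G_\cD$ and $S_\cD$. The \emph{no-jump equation}
\begin{equation}\label{nojump}
\cA(\cD)=\xi_n
\end{equation}
says that $S_\mu S_\cD/\varphi^n$ continues meromorphically across the gaps. It involves only $\mu$ and $n$.

\subsection{Fixed Points in a Function Space}
We now rewrite \eqref{ortho} as a fixed point problem in a space that does not depend on $n$. A similar device is used for Nikishin systems in \cite{Ap99}.

Let $\cB$ be the Banach space of real functions that are continuous on $\overline\D$, harmonic in $\D$, and zero at the origin, normed by the oscillation on $\T$. For $u\in C(\T)$, let $\Pi u\in\cB$ be the Poisson extension of $u$ minus its mean. For $h\in\cB$, let $q_{n,h}$ be the $n$-th monic orthogonal polynomial for $e^{2(nV+h)}\mu$, and put
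\[
T_nh:=-\log|\tilde q_{n,h}|-nV=-\Pi\log|q_{n,h}|-nV,\qquad Kh:=\Pi H[h].
\]
By \eqref{ortho}, the fixed points of $T_n$ correspond one-to-one to the critical points of order $n$. Harnack's inequality in $\D$ and the maximum principle in $\Omega$ give $\|K\|<1$. So we may define
\[
h_\cD:=-(\Id-K)^{-1}\Pi L_\cD .
\]

\begin{proposition}\label{prop:id}
In $\overline\D\setminus\Delta$ it holds that
\begin{equation}\label{id}
L_\cD-H[h_\cD]+h_\cD=-\log|S_\mu S_\cD|-\tfrac12\log(2G_\mu G_\cD).
\end{equation}
Consequently,
\begin{equation}\label{idchar}
\chi(L_\cD)-\chi(H[h_\cD])=-\chi(S_\mu)-\cA(\cD).
\end{equation}
\end{proposition}
\begin{proof}
The differences $H[u]-H_0[u]$ and $g(\cdot,t)-g_0(\cdot,t)$ solve Dirichlet problems in $\D\setminus\Delta$ with zero data on $\Delta$. By \eqref{L} and \eqref{GS}, the difference of the two sides of \eqref{id} is therefore harmonic in $\D\setminus\Delta$ and vanishes continuously on $\Delta$. It is constant on $\T$ by the definition of $h_\cD$, so it is a multiple of $U$. The flux of $U$ through circles close to $\T$ is $1$, while each term of \eqref{id} has zero flux. Hence the multiple is zero.
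\end{proof}

\begin{proposition}\label{prop:limit}
Let $h_n\in\cB$ be either a bounded sequence or a sequence of fixed points of $T_n$. Let $p_n=\varkappa_nq_{n,h_n}$, $\varkappa_n>0$, be orthonormal. Every sequence of indices has a subsequence along which, for some $\cD$, we have $p_n^2e^{2(nV+h_n)}\mu\overset{*}{\to}\nu_\cD$ and
\begin{equation}\label{lim}
T_nh_n-Kh_n\to-\Pi L_\cD,\qquad\xi_n+\chi(S_\mu)-\chi(H[h_n])+\chi(L_\cD)\to0 .
\end{equation}
Suppose also that $h_n\to h_\cD$, which is automatic for fixed points. Then $\xi_n\to\cA(\cD)$, and $B_n:=q_{n,h_n}/\tilde q_{n,h_n}$ satisfies
\begin{equation}\label{Bn}
\frac{B_nS_\mu S_\cD}{\varphi^n}\to1\ \text{ locally uniformly off }I\cup I^{-1},\qquad
\frac{B_n^2\mu}{2G_\mu G_\cD\rho^{2n}}\overset{*}{\to}\nu_\cD .
\end{equation}
\end{proposition}
\begin{proof}
We apply Theorem~\ref{thm:op} with $Q_n=nV+h_n$. For fixed points, take $v_n=\tilde q_{n,h_n}$ and $\psi_n=0$. For bounded $h_n$, choose $s_{n,j}\in\Delta$ with $\omega((-1,s_{n,j}])=j/n$. Integration by parts shows that $nV+\log|v_n|$ is bounded in $\cB$. Thus $\psi_n=h_n+nV+\log|v_n|$ is precompact in $C(I)$.

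In both cases, Theorem~\ref{thm:op} and \eqref{UV} give the weak$^*$ limit and
\begin{equation}\label{pn}
\log|p_n|=n(U-V)-H[h_n]+L_\cD+o(1)
\end{equation}
locally uniformly in $\overline\D\setminus\Delta$ away from the singularities of $L_\cD$. Applying $\Pi$ and $\chi$ to \eqref{pn} yields \eqref{lim}, because $\chi(p_n)=0$. For fixed points, \eqref{lim} and $\|K\|<1$ imply $h_n\to h_\cD$.

Now let $h_n\to h_\cD$. Then $T_nh_n\to h_\cD$ by \eqref{lim}, and $\xi_n\to\cA(\cD)$ by \eqref{idchar}. Since $\varkappa_n|B_n|=|p_n|e^{nV+T_nh_n}$, we get $\varkappa_n^2B_n^2\mu\overset{*}{\to}\nu_\cD$. By \eqref{pn} and \eqref{id}, we also get
\[
\varkappa_n|B_n|=(1+o(1))\frac{|\varphi/\rho|^n}{\sqrt{2G_\mu G_\cD}\,|S_\mu S_\cD|}
\]
locally uniformly in $\overline\D\setminus I$. On $\T$ this reads $\varkappa_n^{-2}=(2+o(1))G_\mu G_\cD\rho^{2n}$, which proves the second limit in \eqref{Bn}. It also shows that $|B_nS_\mu S_\cD/\varphi^n|\to1$, first in $\overline\D\setminus I$ and then, by reflection, off $I\cup I^{-1}$. These holomorphic functions equal $1$ at $z=1$, so they tend to $1$.
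\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
Let $\Delta\subset(-1,1)$ be a Parreau--Widom set and $\mu\in\Sz(\Delta)$. For each $n$, let $r_n$ be any critical point of order $n$ for $f=\hat\mu$. Then there are divisors $\cD_n$ such that $\cA(\cD_n)-\xi_n\to0$ and
\begin{equation}\label{main}
f(z)-r_n(z)=(2+o(1))G_\mu G_{\cD_n}W_{\cD_n}(z)\big(S_\mu S_{\cD_n}\big)^2(z)\left(\frac\rho{\varphi(z)}\right)^{2n}
\end{equation}
locally uniformly in $\overline\C\setminus(I\cup I^{-1})$. In particular,
\begin{equation}\label{norm}
\|f-r_n\|_2=\big(\Lambda(\cD_n)+o(1)\big)G_\mu\rho^{2n}.
\end{equation}
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:limit} to the fixed points that correspond to $r_n$. By \eqref{error} and \eqref{Bn}, every subsequence has a further subsequence along which both claims hold with a constant divisor.

Metrize the character group and the topology of locally uniform convergence. For each $n$ and $\cD$, add the distance from $\cA(\cD)$ to $\xi_n$ and the distance from $1$ to the ratio of the two sides of \eqref{main}, with $o(1)$ omitted. The infimum of this sum over $\cD$ tends to zero, so we may choose $\cD_n$ nearly attaining it. Finally, \eqref{norm} holds because $\varphi$, $S_\mu$, and $S_\cD$ are unimodular on $\T$.
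\end{proof}

In the setting and notation of \cite[Theorem~4.1]{Y22}, applied to the divisor $\cD_n$, we have
\[
W_{\cD_n}=m_n/w,\qquad G_\mu G_{\cD_n}=G_{\lambda_n}\rho^{-2d_n},\qquad S_\mu S_{\cD_n}=\pm D_{\lambda_n}\varphi^{d_n}/B_n .
\]
So \eqref{main} reduces to the formula given there. The relation $\cA(\cD_n)-\xi_n\to0$ says that the multiplicative jumps of $D_{\lambda_n}/\varphi^{n-d_n}$ across the gaps tend to $1$.

\begin{corollary}\label{cor:szego}
Let $\supp\mu$ consist of $\Delta$ and isolated points $t_k$. If both conditions in \eqref{SzB} hold, then $E_n(\mu)\asymp\rho^{2n}$. If only the Szeg\H{o} condition fails, then $E_n(\mu)\rho^{-2n}\to0$. If only the Blaschke condition fails, then $E_n(\mu)\rho^{-2n}\to\infty$.
\end{corollary}
\begin{proof}
By \eqref{norm}, for $\mu\in\Sz(\Delta)$ all limit points of $E_n(\mu)\rho^{-2n}$ lie between $G_\mu\min\Lambda>0$ and $G_\mu\max\Lambda$. Now use the monotonicity in Proposition~\ref{prop:min}. In the second case, compare $\mu$ with $\mu+\delta\,\dd x|_\Delta$, whose constant $G$ tends to $0$ with $\delta$. In the third, keep only the first $N$ points $t_k$, so that $G\to\infty$ with $N$.
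\end{proof}

\subsection{Best Approximants}
Let $X$ be the closure of $\{\xi_n\}$. Rotations of a compact group are recurrent, so each $\xi\in X$ is the limit of a subsequence of $\xi_n$. By Theorem~\ref{thm:main}, $\cA^{-1}(\xi)$ is then non-empty. In particular, \eqref{nojump} is always solvable. Put
\[
M(\xi):=\min\{\Lambda(\cD):\cA(\cD)=\xi\},\qquad\xi\in X.
\]

\begin{theorem}\label{thm:best}
If $\Delta$ is homogeneous, then $M$ is continuous on $X$ and
\[
E_n(\mu)=\big(M(\xi_n)+o(1)\big)G_\mu\rho^{2n}.
\]
In particular, the divisors of best approximants satisfy $\Lambda(\cD_n)-M(\xi_n)\to0$.
\end{theorem}
\begin{proof}
Put $e_n:=E_n(\mu)/(G_\mu\rho^{2n})$, and let $\xi_n\to\xi$ along a subsequence. Theorem~\ref{thm:main} gives $\liminf e_n\geq M(\xi)$.

Conversely, let $\cA(\cD)=\xi$ and apply Proposition~\ref{prop:limit} with $h_n\equiv h_\cD$. By \eqref{lim} and \eqref{idchar}, any limit divisor $\cD'$ satisfies $\chi(L_{\cD'})=\chi(L_\cD)$. So $\cD'=\cD$ by Proposition~\ref{prop:jip}, and \eqref{Bn} holds. Proposition~\ref{prop:min} now gives $\limsup e_n\leq\Lambda(\cD)$. Hence $e_n\to M(\xi)$ whenever $\xi_n\to\xi$.

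If $\xi^j\to\xi$ in $X$, choose $n_j\to\infty$ with $\xi_{n_j}-\xi^j\to0$ and $e_{n_j}-M(\xi^j)\to0$. Then $M(\xi^j)\to M(\xi)$, so $M$ is continuous. The formula follows by compactness of $X$.
\end{proof}

\subsection{Limit Map}
Let $\Delta$ be homogeneous, and fix a subsequence along which $\xi_n\to\xi$. For $h\in\cB$, use Proposition~\ref{prop:jip} to define $\cD(h)$ and $Th$ by
\[
\chi(L_{\cD(h)})=\chi(H[h])-\chi(S_\mu)-\xi,\qquad Th:=Kh-\Pi L_{\cD(h)}.
\]
By \eqref{idchar}, $\cD\mapsto h_\cD$ is a bijection of $\cA^{-1}(\xi)$ onto the set of fixed points of $T$.

\begin{proposition}\label{prop:C1}
Along the chosen subsequence, $T_n\to T$ and $T_n'\to T'$ in norm, uniformly on bounded sets. The map $T'$ is Lipschitz and its values are compact operators. If $Th=h$ and $\Id-T'(h)$ is invertible, then some ball around $h$ contains exactly one fixed point of $T_n$ for all large $n$, and these points tend to $h$.
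\end{proposition}
\begin{proof}
Uniform convergence of $T_n$ follows from \eqref{lim} and Proposition~\ref{prop:jip}. We next bound the second derivatives of $T_n$ uniformly in $n$ and $h$.

Let $\lambda:=e^{2(nV+h)}\mu$ and $q:=q_{n,h}$. Let $\mathsf P$ be the orthogonal projection in $L^2(\lambda)$ onto the polynomials of degree less than $n$. For complex $\psi\in C(I)$ with $\|e^{2\psi}-1\|_\infty<\delta<1/2$, put
\[
q^\psi:=q-(\mathsf Pe^{2\psi}\mathsf P)^{-1}\mathsf P(e^{2\psi}-1)q .
\]
This is the monic orthogonal polynomial for $e^{2\psi}\lambda$. It is holomorphic in $\psi$, and $\|q^\psi-q\|_\lambda\leq2\delta\|q\|_\lambda$. For $\deg p<n$ and $z\in\T$, orthogonality gives
\[
\frac{p(z)}{q(z)}\int\frac{q^2(t)\dd\lambda(t)}{z-t}=\int\frac{p(t)q(t)\dd\lambda(t)}{z-t}.
\]
The integral on the left has modulus at least $\|q\|_\lambda^2/2$, since $\operatorname{Re}(z/(z-t))\geq1/2$. Thus $|q^\psi/q-1|\leq4\delta/\operatorname{dist}(I,\T)$ on $\T$. For a small fixed $\delta$, the map $\psi\mapsto\log(q^\psi/q)\in C(\T)$ is therefore holomorphic and bounded on a fixed ball. Cauchy's estimates give the required bound.

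Comparison with difference quotients now shows that $T_n'$ converges uniformly on bounded sets, necessarily to $T'$. Each $T_n'(h)$ has finite rank, so $T'(h)$ is compact. For the last claim, apply the contraction principle to $u\mapsto u-(\Id-T'(h))^{-1}(u-T_nu)$ in a small ball around $h$.
\end{proof}

We shall need the following observation. The map $T_n$ factors through the vector $\x$ of zeroes of $q_{n,h}$. Moreover, $\x$ is a fixed point of the map $\Phi$ built from the measure $e^{2(h-T_nh)}\mu$. Reversing the order of two factors preserves non-zero eigenvalues. Hence, with Proposition~\ref{prop:var},
\begin{equation}\label{spr}
\text{spectral radius of }T_n'(h)=\varrho(\x)\leq2\mathsf v\big(q_{n,h}^2e^{2(nV+h)}\mu\big).
\end{equation}

\subsection{Number of Critical Points}

\begin{theorem}\label{thm:count}
Let $\Delta$ be a finite union of intervals. Then $\cA$ is smooth. Let $Y$ be a compact set of its regular values. For all large $n$ with $\xi_n\in Y$, the critical points of order $n$ are in one-to-one correspondence with the solutions of \eqref{nojump}, and \eqref{main} holds with $\cD_n$ equal to the corresponding solution.
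\end{theorem}
\begin{proof}
Smoothness follows from \eqref{idchar} and Proposition~\ref{prop:jip}. It suffices to argue along a subsequence with $\xi_n\to\xi\in Y$. The set $\cA^{-1}(\xi)$ is finite. By the inverse function theorem, for large $n$ the set $\cA^{-1}(\xi_n)$ consists of exactly one point near each of its points.

Fix $\cD\in\cA^{-1}(\xi)$. Let $\mathsf a$, $\mathsf b$, and $\mathsf c$ be the differentials of $\cD\mapsto\chi(L_\cD)$, $\cD\mapsto\Pi L_\cD$, and $h\mapsto\chi(H[h])$. The definition of $T$ and \eqref{idchar} give
\[
\Id-T'(h_\cD)=(\Id-K)+\mathsf b\mathsf a^{-1}\mathsf c,\qquad-\cA'(\cD)=\mathsf a+\mathsf c(\Id-K)^{-1}\mathsf b .
\]
These are the two Schur complements of $\left(\begin{smallmatrix}\Id-K&\mathsf b\\-\mathsf c&\mathsf a\end{smallmatrix}\right)$, whose diagonal blocks are invertible. As $\cA'(\cD)$ is invertible, so is $\Id-T'(h_\cD)$.

By Proposition~\ref{prop:C1}, $T_n$ has exactly one fixed point near each $h_\cD$. By Proposition~\ref{prop:limit}, it has no others for large $n$, and \eqref{main} holds for each of them with the corresponding divisor.
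\end{proof}

By Sard's theorem, the critical values of $\cA$ form a closed null set. For one interval $\mathfrak D$ is a point, and we recover the uniqueness theorem of \cite{BStW01b}, now with point masses allowed.

\begin{theorem}\label{thm:select}
\textup{(i)} Let $\mathsf d(\Delta)\leq2\sqrt2/3$. Then the critical point of order $n$ is unique for all large $n$. If $\Delta$ is also homogeneous, then \eqref{nojump} has exactly one solution $\cD_n$ for every $n$, and \eqref{main} holds with this solution.

\textup{(ii)} Let $\Delta=[-b,-c]\cup[c,b]$, where $1/\sqrt2<c<b<1$, and let $\mu\in\Sz(\Delta)$ be even with $\supp\mu=\Delta$. Then \eqref{nojump} has more than one solution for every odd $n$.
\end{theorem}
\begin{proof}
(i) Proposition~\ref{prop:var} gives $\mathsf v(\nu_\cD)<1/2$ for every $\cD$. By \eqref{Bn} and the continuity of $\mathsf v$, all critical points of large order have $\mathsf v(\nu_\x)<1/2$. Uniqueness follows from Propositions~\ref{prop:jac} and~\ref{prop:var}.

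Let $\Delta$ be homogeneous, $\xi\in X$, and $\cA(\cD)=\xi$. Take a subsequence with $\xi_n\to\xi$. As in the proof of Theorem~\ref{thm:best}, the constant sequence $h_\cD$ has limit divisor $\cD$. The spectral radius is norm continuous at compact operators. So \eqref{spr} shows that $T'(h_\cD)$ has spectral radius at most $2\mathsf v(\nu_\cD)<1$.

By Proposition~\ref{prop:C1}, $h_\cD$ is then a limit of fixed points of $T_n$. These are unique, so $\cA^{-1}(\xi)$ is a single point. Thus $\cA:\cA^{-1}(X)\to X$ is a homeomorphism. The divisors in Theorem~\ref{thm:main} are therefore asymptotic to $\cA^{-1}(\xi_n)$ and can be replaced by them.

(ii) Here $\vec\omega=1/2$, so $\xi_n=\xi_1$ for odd $n$. Suppose that $\cA^{-1}(\xi_1)=\{\cD\}$. By Proposition~\ref{prop:limit}, any fixed points $h_n$ of $T_n$ tend to $h_\cD$ along odd $n$. Hence $T_n'(h_n)\to T'(h_\cD)$, and by \eqref{spr} the numbers $\varrho(\x)$ have the same limit for every choice of critical points. But $\varrho(\x)\leq1$ for best approximants, while Theorem~\ref{thm:unique}(ii) provides critical points with $\varrho(\x)\geq2c^2>1$. This is a contradiction.
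\end{proof}

Thus, on homogeneous sets of pseudo-hyperbolic diameter at most $2\sqrt2/3$, the absence of jumps selects the divisor, as was hoped in \cite{Y22}. Letting $b\downarrow1/\sqrt2$ in part (ii) shows that no larger constant has this property, even for two intervals and smooth weights.

\end{document}
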